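\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}

\title[Obstructed Fano varieties with hypersurface singularities]
{Obstructed Fano varieties\\ with canonical hypersurface singularities}
\author{Claude}
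\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a Fano variety with canonical local complete intersection singularities can have obstructed deformations. There are examples in every dimension $n\ge3$, including a threefold with cDV singularities, and K-stable examples at which the K-moduli space is not reduced.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Fano variety is a normal projective variety $X$ with ample $-K_X$. If $X$ is smooth, its deformations are unobstructed by Akizuki--Nakano vanishing. Namikawa \cite{Nam97} proved unobstructedness for Fano threefolds with Gorenstein terminal singularities, that is, with isolated compound Du Val (cDV) points. Sano \cite{San16} extended this to all terminal Fano threefolds. In any dimension, the vanishing argument works for local complete intersection (lci) singularities which are isolated or $1$-Du Bois, see Friedman--Laza \cite{FL24,FL25}.

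Obstructed Fano varieties were constructed by Kaloghiros and Petracci \cite{KP21,Pet22}, who showed that K-moduli spaces can be reducible or nonreduced. Those examples inherit their obstructions from toric singularities which are not lci. An lci singularity has no local obstructions. This leaves the question of whether every Fano variety with canonical lci singularities is unobstructed, and in particular whether the K-moduli stack is smooth at such varieties.

We answer both parts in the negative. In the statements, $R_X$ is the Kuranishi ring of $X$, i.e. the hull of its deformation functor. A line is a smooth rational curve $\Gamma$ with $-K_X\cdot\Gamma=1$.

\begin{theorem}\label{thm:3}
There is a Fano threefold $X$ with $(-K_X)^3=12$ and cDV singularities, singular exactly along a line, such that a power series ring over $R_X$ is isomorphic to
\[
\bC[[a,c_1,c_2,x_1,\dots,x_{20}]]/(a^2,\ ac_1,\ ac_2).
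\]
\end{theorem}

\begin{theorem}\label{thm:n}
Let $n\ge3$ and $2\le m\le 2n-3$. There is a Fano $n$-fold $X$ with canonical hypersurface singularities, singular exactly along a line, such that the nilradical $\fn\subset R_X$ satisfies $\fn^{m-1}\ne0$ and $\fn^m=0$. The ring $R_X/\fn$ is regular.
\end{theorem}

\begin{theorem}\label{thm:K}
For every $n\ge33$ there is a K-stable Fano $n$-fold $X$ with canonical hypersurface singularities such that both the K-moduli stack and the K-moduli space are nonreduced at $[X]$.
\end{theorem}

Thus Namikawa's unobstructedness theorem fails for cDV singularities which are not isolated. Our examples are not terminal, and we do not decide the case of terminal lci singularities in higher dimension. The bound $33$ is not meant to be optimal.

All the examples are double covers of unbalanced rational normal scrolls. The scroll can be deformed to a more balanced one, and the branch divisor follows it only to a finite order. The idea of obtaining obstructions from an unbalanced scroll is due to Gross \cite{Gro97}, who used it for Calabi--Yau varieties. Petracci \cite{Pet20} used rational curves of Du Val singularities to produce nonsmoothable Fano threefolds. The threefold of Theorem~\ref{thm:3} is a special member of one of the families of hyperelliptic Fano threefolds classified in \cite{PCS05}. For K-stability we use the method of compatible bases of Abban and Zhuang \cite{AZ22}.

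The ground field is $\bC$. For K-stability and K-moduli we refer to \cite{Xu25}.

\section{Definition of the double covers}\label{sec:def}

Fix integers $r,p\ge1$, and put
\[
n=r+p+1,\qquad d=2n-2,\qquad b=2p+2.
\]
Note that $d\ge b$. On $\bP^1$, with affine coordinate $t$, consider the bundle
\[
\cE=\cO(1)^{\oplus r}\oplus\cO(2)^{\oplus p}\oplus\cO(3).
\]
It has a frame $(w_1,\dots,w_r;\,z_1,\dots,z_p;\,y)$ over $\bC[t]$ and the frame $(tw,\,t^2z,\,t^3y)$ over $\bC[t^{-1}]$. Let $P=\operatorname{Proj}\operatorname{Sym}\cE$, a smooth toric $n$-fold. Denote its tautological class by $M$ and a fiber by $F$. The class $M$ is very ample. We set
\[
L=-K_P-M=(n-1)M-(r+2p+1)F.
\]
A basis of $H^0(P,2L)$ is given by the monomials
\begin{equation}\label{eq:monomials}
t^kw^\alpha z^\beta y^i,\qquad |\alpha|+|\beta|+i=d,\qquad 0\le k\le 2i+|\beta|-b.
\end{equation}

\begin{definition}
For $0\ne f\in H^0(P,2L)$, let $B\subset P$ be the divisor of $f$. Let $\pi\colon X_f\to P$ be the double cover given by $x^2=f$ in the total space of $L$, and let $\iota$ be its involution.
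\end{definition}

The scheme $X_f$ is a hypersurface in a smooth variety. One has
\[
-K_{X_f}=\pi^*M,\qquad (-K_{X_f})^n=2(r+2p+3).
\]

\begin{definition}
For $2\le m\le b-1$, define an ideal sheaf on $P$ and a space of sections by
\[
\fb_m=y^m(y,z)^{b-1-m}+(y,z)^b,\qquad V_m=H^0(P,\fb_m(2L)).
\]
So $V_m$ is spanned by the monomials \eqref{eq:monomials} for which either $i+|\beta|\ge b$, or $i+|\beta|=b-1$ and $i\ge m$. Let $Z=\{y=z=0\}\simeq\bP^1\times\bP^{r-1}$.
\end{definition}

We use two standard facts on log canonical thresholds.
\begin{enumerate}
\item If $B$ is a general member of a linear system with base ideal $\fb$ on a smooth variety, then $\lct(B)=\min(1,\lct(\fb))$ \cite[Prop.~9.2.26]{Laz04}.
\item A monomial ideal has $\lct\ge c$ if and only if its Newton polyhedron contains $(1/c,\dots,1/c)$. This follows from Howald's theorem \cite[Thm.~9.3.27]{Laz04}.
\end{enumerate}

\begin{lemma}\label{lem:fano}
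For general $f\in V_m$, the cover $X_f$ is a Fano variety with canonical hypersurface singularities, and its singular locus is $\pi^{-1}(Z)$. If $r=1$, this locus is a line.
\end{lemma}

\begin{proof}
Every monomial generator $z^\beta y^i$ of $\fb_m$ satisfies $2i+|\beta|\ge b$ and $i+|\beta|\le d$. By \eqref{eq:monomials}, its multiples in $V_m$ generate it near $Z$, where some $w_j$ is invertible. The multiples of $y^d$ and of the $z_j^d$ have no common zeros outside $Z$. So the base ideal of $V_m$ is $\fb_m$. By Bertini's theorem $B$ is smooth outside $Z$. Along $Z$ it has multiplicity at least $b-1\ge3$.

The ideal $\fb_m$ contains $y^{b-1},z_1^b,\dots,z_p^b$. Therefore
\[
\lct(\fb_m)\ge\frac1{b-1}+\frac pb>\frac{p+1}b=\frac12,
\]
and the pair $(P,\frac12B)$ is klt. Hence $X_f$ is klt. It is Gorenstein, so it is canonical. If $r=1$, then $Z$ is a section with $M\cdot Z=1$, and the reduced preimage of $Z$ maps isomorphically onto it.
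\end{proof}

\begin{remark}
The monomial valuation with weight $2$ on $y$ and weight $1$ on each $z_j$ takes the even value $b$ on $B$. So it is unramified in $X_f$, and the divisors above it have log discrepancy $(p+2)-b/2=1$. Thus $X_f$ is not terminal.
\end{remark}

\section{The versal family}\label{sec:versal}

In this section $X=X_f$, where $f$ is any section with a reduced divisor. We write down a single family which is versal for all such $X$.

\subsection{Extending the involution}
The following computation is the usual one for abelian covers, cf.~\cite{FP97}. Let $\Def^\iota_X$ be the functor of $\iota$-equivariant deformations.

\begin{lemma}\label{lem:inv}
The forgetful map $\Def^\iota_X\to\Def_X$ is smooth and bijective on tangent spaces. In particular, $\iota$ extends to the miniversal deformation of $X$, acting trivially on $R_X$.
\end{lemma}

\begin{proof}
Let $W$ be the total space of $L$. The groups $T^i=\Ext^i(\Omega^1_X,\cO_X)$ are the hypercohomology groups of the complex $T_W|_X\to\pi^*\cO_P(2L)$, placed in degrees $0$ and $1$. There is an exact sequence
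\[
0\to\pi^*\cO_P(L)\,\partial_x\to T_W|_X\to\pi^*T_P\to0.
\]
Push forward to $P$ and take anti-invariant parts. The anti-invariant part of $\pi_*\pi^*\cO_P(L)\partial_x$ is $\cO_P(L)\partial_x$. Since $\partial_x(x^2-f)=2x$, it maps isomorphically onto the anti-invariant part $\cO_P(L)x$ of $\pi_*\pi^*\cO_P(2L)$. So the anti-invariant part of the complex is quasi-isomorphic to the sheaf
\[
T_P(-L)=\Omega_P^{n-1}(-K_P-L)=\Omega_P^{n-1}(M).
\]
On a smooth projective toric variety, the sheaves of differential forms twisted by an ample line bundle have no higher cohomology \cite[Thm.~9.3.1]{CLS11}. Hence $T^1=(T^1)^\iota$.

The functor $\Def_X^\iota$ has tangent space $(T^1)^\iota$ and obstruction space $(T^2)^\iota$. So the forgetful map is bijective on tangent spaces and injective on obstruction spaces, and therefore it is smooth.
\end{proof}

\subsection{Deformations of the scroll}
The bundle $\cE$ is $\operatorname{SL}_2$-equivariant, so all vector fields on $\bP^1$ lift to $P$. The relative Euler sequence then gives
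\[
H^1(P,T_P)=H^1(\bP^1,\mathcal End\,\cE)
=H^1\big(\bP^1,\mathcal Hom(\cO(3),\cO(1)^{\oplus r})\big)\simeq\bC^r.
\]
Let $a_1,\dots,a_r$ be coordinates on $\bA^r$, and write $a=\sum a_jw_j$. Define a bundle $\cE_a$ on $\bP^1\times\bA^r$ by keeping the frame $(w,z,y)$ over $\bC[t]$ and taking the frame
\[
(tw,\ t^2z,\ t^3y'),\qquad y'=y+a/t,
\]
over $\bC[t^{-1}]$. Let $P_a=\operatorname{Proj}\operatorname{Sym}\cE_a$. The cocycle $t^{-1}$ generates $H^1(\cO(-2))$, so the Kodaira--Spencer map of this family at $a=0$ is an isomorphism. The base is smooth, so the family is miniversal. The class $L$ is defined on $P_a$ by the same formula as on $P$.

\subsection{The equations}
Let $A$ be a $\bC[a_1,\dots,a_r]$-algebra. Put $Y=ty$. An element of $A[t^{\pm1},w,z,y]$ which is homogeneous of degree $d$ in $(w,z,y)$ can be written uniquely as
\begin{equation}\label{eq:expansion}
g=\sum_{\beta,\ u\in\bZ}t^{-u}z^\beta\,\varphi_{\beta,u}(w,Y),
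\end{equation}
where $\varphi_{\beta,u}\in A[w,Y]$ is a form of degree $d-|\beta|$. To each index $(\beta,u)$ we attach the integer
\[
v=b-|\beta|-u.
\]

\begin{lemma}\label{lem:equations}
The element $g$ is a section of $2L$ on $P_a\times_{\bA^r}\operatorname{Spec}A$ if and only if
\begin{equation}\label{eq:div}
Y^u\mid\varphi_{\beta,u}\qquad\text{and}\qquad(Y+a)^v\mid\varphi_{\beta,u}
\end{equation}
for all $(\beta,u)$. A condition with a nonpositive exponent is empty.
\end{lemma}

\begin{proof}
Since $t^{-u}Y^i=t^{i-u}y^i$, the first condition says that $g$ is regular at $t=0$. At $t=\infty$, expand $\varphi_{\beta,u}$ in powers of $Y+a=ty'$. This produces the distinct monomials $t^{i-u}w^\alpha z^\beta y'^{\,i}$. As in \eqref{eq:monomials}, such a monomial is regular at $\infty$ if and only if $i-u\le2i+|\beta|-b$, that is, $i\ge v$.
\end{proof}

The conditions \eqref{eq:div} force $\varphi_{\beta,u}=0$ unless $u,v\le d-|\beta|$, which leaves finitely many indices. So they define an affine scheme $T$ of finite type over $\bA^r$, whose coordinates are the $a_j$ and the coefficients of the $\varphi_{\beta,u}$. Its fiber over $a=0$ is the affine space $H^0(P,2L)$. It carries the family of double covers $x^2=g$.

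\begin{proposition}\label{prop:versal}
This family is formally versal at $(0,f)$. Consequently $\widehat\cO_{T,(0,f)}$ is a power series ring over $R_X$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:inv}, it suffices to prove that the map from the formal neighborhood of $(0,f)$ to $\Def_X^\iota$ is smooth. Let $A'\to A$ be a surjection of Artin local $\bC$-algebras. Let $(a,g)$ be an $A$-point of this neighborhood, and let $X'$ be an equivariant lift to $A'$ of the corresponding cover.

The two eigensheaves of $\iota$ in $\cO_{X'}$ are flat over $A'$ and commute with base change. So $P'=X'/\iota$ is a deformation of $P$, and $\cO_{X'}=\cO_{P'}\oplus L'^{-1}$ for a line bundle $L'$. The multiplication is given by a section $g'$ of $L'^{2}$.

By versality of $P_a$, there are a lift $a'$ of $a$ and an isomorphism $P'\simeq P_{a'}$ extending the given one over $A$. Since $H^1(\cO_P)=0$ and $H^0(\cO_P)=\bC$, the given isomorphism $L'|_A\simeq\cO(L)$ extends too. Then $(a',g')$ is an $A'$-point of $T$ which lifts $(a,g)$ and induces $X'$.
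\end{proof}

\section{Dimension $3$}\label{sec:3}

We first treat $r=p=1$, where the equations of $T$ can be listed in full. Here $b=d=4$ and $(-K_X)^3=12$. By \eqref{eq:monomials}, $h^0(2L)=22$. We set $w_1=1$ and write $a$ for $a_1$. The subspace $V_2$ is cut out by the vanishing of the coefficients of $yz^2$ and $y^2$. Let $f\in V_2$ be general.

\smallskip\emph{Step 1. The singularities.}
By Lemma~\ref{lem:fano}, $X=X_f$ is a Fano threefold singular exactly along a line. Near this line its equation is
\[
x^2=hz^4+\ell(t)\,y^2z+q(t)\,y^3+(\text{terms of degree $4$ in $y,z$ divisible by $y$}).
\]
Here $h\ne0$ is a constant, and $\ell$, $q$ are sections of $\cO(1)$, $\cO(2)$ with no common zero on $\bP^1$. If $\ell(t)\ne0$, the fiber over $t$ has a $D_5$ point on the line. At the zero of $\ell$ it has an $E_6$ point. So $X$ has cDV singularities.

\smallskip\emph{Step 2. The scheme $T$.}
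Indices with $u\le0$ or $v\le0$ impose at most one divisibility condition, so they contribute only free coordinates. Six indices remain.

If $v=1$, write $\varphi=Y^u\psi$ and use as coordinates the coefficients of $\psi$ in powers of $Y+a$. Then \eqref{eq:div} is the single equation $a^uc=0$, where $c=\psi(-a)$. Symmetrically, if $u=1$, write $\varphi=(Y+a)^v\psi$ to get $a^vc=0$, where $c=\psi(0)$.

The last case is $\beta=0$, $u=v=2$. Write $\varphi=Y^2\big(e+c_7(Y+a)+e'(Y+a)^2\big)$. Then
\[
\varphi\equiv a^2e+(a^2c_7-2ae)(Y+a)\pmod{(Y+a)^2}.
\]
In terms of the coordinate $c_2=e-\frac12ac_7$, the two coefficients generate the ideal $(ac_2,\,a^3c_7)$.

Thus $T\subset\bA^{23}$ is defined by the following seven equations. The last column gives the monomial whose coefficient is the value of $c_j$ at $a=0$.
\[
\begin{array}{c|c|c}
(\beta,u,v)&\text{equations}&\text{monomials}\\ \hline
(2,1,1)&ac_1&yz^2\\
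(1,2,1)&a^2c_3&y^2z\\
(1,1,2)&a^2c_4&ty^2z\\
(0,3,1)&a^3c_5&y^3\\
(0,1,3)&a^3c_6&t^2y^3\\
(0,2,2)&ac_2,\ \ a^3c_7&y^2,\ \ ty^3
\end{array}
\]

\smallskip\emph{Step 3. The local ring.}
At the point $(0,f)$ one has $c_1=c_2=0$ and $c_3\ne0$. So near this point the ideal of $T$ is $(a^2,ac_1,ac_2)$. Theorem~\ref{thm:3} now follows from Proposition~\ref{prop:versal}.

\section{Arbitrary dimension}\label{sec:n}

Theorem~\ref{thm:n} is the case $r=1$, $p=n-2$ of Lemma~\ref{lem:fano} and of the next statement. In that case $b-1=2n-3$.

\begin{proposition}\label{prop:nil}
Let $r,p\ge1$ and $2\le m\le b-1$. Let $f\in V_m$ be general, and let $\fn$ be the nilradical of $R_{X_f}$. Then $\fn^m=0$, $\fn^{m-1}\ne0$, and $R_{X_f}/\fn$ is regular.
\end{proposition}

\begin{proof}
A complete Noetherian local ring has these properties if and only if a power series ring over it does. So we may work with $R=\widehat\cO_{T,(0,f)}$. Let $I=(a_1,\dots,a_r)\subset R$. The ring $R/I$ is the completion of the affine space $H^0(P,2L)$ at $f$, so it is regular. It remains to show that $I^m=0$ and $I^{m-1}\ne0$.

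\smallskip\emph{Step 1. $I^m=0$.}
Take an index with $|\beta|=b-1-m$ and $u=m$, so that $v=1$. Over $R$ we have $\varphi_{\beta,m}=Y^m\psi$, and \eqref{eq:div} gives
\[
a^m\,\psi(w,-a)=0\quad\text{in }R[w].
\]
Modulo the maximal ideal of $R$, the form $\psi(w,-a)$ is the coefficient of $t^0z^\beta y^m$ in $f$. This is nonzero, since $f\in V_m$ is general. A polynomial with a unit among its coefficients is not a zero divisor, so $a^m=0$ in $R[w]$. The coefficients of $a^m=(\sum a_jw_j)^m$ are nonzero multiples of all the monomials of degree $m$ in the $a_j$. Hence $I^m=0$.

\smallskip\emph{Step 2. $I^{m-1}\ne0$.}
Let $A=\bC[a_1,\dots,a_r]/(a_1,\dots,a_r)^m$. It suffices to lift $f$ to a solution of \eqref{eq:div} over $A$, since this gives a homomorphism $R\to A$ with $a_j\mapsto a_j$.

The section $f$ is a linear combination of monomials $t^{-u}z^\beta w^\alpha Y^i$ with $i\ge u$ and $i\ge v$. Since $f\in V_m$, each of them has either $i\ge u+v$ or $i=u+v-1\ge m$. For each one we need a form of degree $i$ in $Y$ and $a$ which reduces to $Y^i$ and satisfies \eqref{eq:div}.
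\begin{enumerate}
\item If $v\le0$, take $Y^i$.
\item If $u\le0$, take $(Y+a)^i$.
\item If $u,v\ge1$ and $i\ge u+v$, take $Y^{i-v}(Y+a)^v$.
\end{enumerate}
In the remaining case $u,v\ge1$ and $i=u+v-1\ge m$. Then in $A[w,Y]$ one has
\[
0=a^i=\sum_{k=0}^i\binom ik(-Y)^k(Y+a)^{i-k}.
\]
Let $G$ be the sum of the terms with $k\ge u$. It is divisible by $Y^u$. The other terms have $i-k\ge v$ and add up to $-G$, so $G$ is also divisible by $(Y+a)^v$. At $a=0$ it equals
\[
\sum_{k=u}^i(-1)^k\binom ikY^i=(-1)^u\binom{i-1}{u-1}Y^i.
\]
So a nonzero scalar multiple of $G$ is the required form.
\end{proof}

\section{K-stable examples}\label{sec:K}

Here we take $p=1$, $r=n-2$ and $m=2$, with $n\ge33$. So $\fb_2=(y^3,y^2z,yz^3,z^4)$. Let $f\in V_2$ be general and $X=X_f$. The pair $(P,\frac12B)$ is klt, and $-K_P-\frac12B\sim_\bQ M$.

We recall the criterion that we use. Let $N_k=h^0(P,kM)$. A $k$-basis type divisor is $\frac1{kN_k}\sum\operatorname{div}(s_j)$ for a basis $(s_j)$ of $H^0(P,kM)$. For a prime divisor $E$ over $P$, let $S_k(E)$ be the maximum of $\ord_E$ on such divisors. It is attained by every basis compatible with the filtration by $\ord_E$, and it converges to a number $S(E)$. Write $A_P(E)$ for the log discrepancy of $E$ with respect to $P$, and put
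\[
A(E)=A_P(E)-\tfrac12\ord_EB.
\]
If $\inf_EA(E)/S(E)>1$, then $(P,\frac12B)$ is K-stable and has a finite automorphism group, see \cite{FO18,BJ20,Xu25}.

We also use inversion of adjunction \cite{Kaw07} in the following form. If $D$ is an effective divisor not containing $F$ and $(F,D|_F)$ is log canonical, then $(P,F+D)$ is log canonical near $F$.

\smallskip\emph{Step 1. Log discrepancies.}

\begin{lemma}\label{lem:A}
For every prime divisor $E$ over $P$ and every fiber $F$, one has
\[
A_P(E)\le5A(E),\qquad\ord_EF\le A(E).
\]
\end{lemma}

\begin{proof}
The Newton polygon of $\fb_2$ contains $\frac45(2,1)+\frac15(0,4)=(\frac85,\frac85)$. So $\lct(B)\ge\frac58$, that is, $\ord_EB\le\frac85A_P(E)$. This gives the first inequality.

The second one says that $(P,\frac12B+F)$ is log canonical. By inversion of adjunction, it is enough to show that every fiber of $(P,\frac12B)\to\bP^1$ is log canonical.

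Let $U$ be the space of forms of degree $d=2r+2$ in $(w,z,y)$ which lie in $(y^3,y^2z,yz^3,z^4)$. For every $t\in\bP^1$, restriction to the fiber maps $V_2$ onto $U$. Let $N\subset U$ consist of $0$ and the forms $g$ with $\lct(\bA^n,g)<\frac12$. It is a closed cone, invariant under the diagonal torus. For $g\notin N$ the pair $(\bP^{n-1},\frac12\operatorname{div}g)$ is log canonical.

The two monomials
\[
y^2z^2(w_2\cdots w_r)^2,\qquad y^2zw_1(w_2\cdots w_r)^2
\]
belong to $U$. They do not belong to $N$, since all their exponents are at most $2$. Up to scaling, every nonzero linear combination of them degenerates to one of them under the torus. So the plane that they span meets $N$ only at the origin, and $N$ has codimension at least $2$. As $t$ moves in a curve, a general $f\in V_2$ has no restriction lying in $N$.
\end{proof}

\smallskip\emph{Step 2. K-stability.}
Fix $E$, and choose a fiber $F\simeq\bP^{n-1}$ which meets its center. Following \cite{AZ22}, choose a basis of $H^0(P,kM)$ compatible with both filtrations $\ord_E$ and $\ord_F$. Write the resulting basis type divisor as
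\[
D=\sigma_kF+D',\qquad F\not\subset\operatorname{Supp}D'.
\]
Then $S_k(E)=\ord_ED$.

A monomial $w^\alpha z^\beta y^i$ of degree $k$ occurs in $H^0(P,kM)$ with coefficients in $H^0(\bP^1,\cO(k+\beta+2i))$. Putting $h_k=h^0(\cO_F(k))$, we get $N_k=h_k(k+1+3k/n)$. Let $\xi=\xi_1+2\xi_2$, where $\xi_1,\dots,\xi_n$ are barycentric coordinates on the $(n-1)$-simplex. The averages of $\xi$ and $\xi^2$ over the simplex are $\frac3n$ and $\frac{14}{n(n+1)}$. Therefore
\[
\sigma:=\lim\sigma_k=\frac{\int(1+\xi)^2}{2\int(1+\xi)}
=\frac{n+6+\frac{14}{n+1}}{2(n+3)}.
\]

The basis elements of order exactly $j$ along $F$ induce a basis of the image of
\[
H^0(P,kM-jF)\to H^0(F,\cO_F(k)).
\]
This map is surjective for $0\le j\le k$. It follows that
\[
D'|_F=(1-\theta_k)D_1+\theta_kD_2,\qquad
\theta_k=1-\frac{(k+1)h_k}{N_k}\longrightarrow\frac3{n+3}.
\]
Here $D_1$ is an average of $k$-basis type divisors of $\cO_F(1)$, and $D_2$ is an effective $\bQ$-divisor of degree $1$.

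The pair $(F,D_2)$ is log canonical, because $D_2$ has multiplicity at most $1$ everywhere. Let $\delta_k$ be the infimum of the log canonical thresholds of the $k$-basis type divisors of $\cO_F(1)$. Then $\delta_k\to n$: the limit is the stability threshold of $(\bP^{n-1},\cO(1))$ by \cite{BJ20}, and projective space has anticanonical stability threshold $1$. By convexity, $(F,\mu_k^{-1}D'|_F)$ is log canonical for
\[
\mu_k=\frac{1-\theta_k}{\delta_k}+\theta_k\longrightarrow\mu=\frac4{n+3}.
\]
So $(P,F+\mu_k^{-1}D')$ is log canonical near $F$. Since the center of $E$ meets $F$, we obtain
\[
\ord_ED'\le\mu_k\big(A_P(E)-\ord_EF\big).
\]
Now let $k\to\infty$. Using $\sigma>\mu$ and Lemma~\ref{lem:A}, we find
\[
S(E)\le(\sigma-\mu)\ord_EF+\mu A_P(E)\le(\sigma+4\mu)A(E).
\]
For $n\ge33$ one has
\[
\sigma+4\mu=\frac{n+38+\frac{14}{n+1}}{2n+6}<1.
\]
Thus $(P,\frac12B)$ is K-stable and $\Aut(P,B)$ is finite.

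A crepant finite Galois cover of a K-polystable log Fano pair is K-polystable \cite{LZ22}, so $X$ is K-polystable. The class $M-L$ has negative degree on the fibers, so $H^0(X,-K_X)=H^0(P,M)$ and $\pi$ is the anticanonical morphism. Hence $\Aut(X)/\langle\iota\rangle$ embeds in $\Aut(P,B)$. So $\Aut(X)$ is finite, and $X$ is K-stable.

\smallskip\emph{Step 3. Automorphisms.}

\begin{lemma}\label{lem:aut}
For general $f\in V_2$, one has $\Aut(X)=\langle\iota\rangle$.
\end{lemma}

\begin{proof}
The group $\Aut(P)$ is an extension of $\operatorname{PGL}_2$ by $\Aut(\cE)/\bC^*$. It is connected, of dimension at most $3n^2+3$, and the torus of the toric variety $P$ is a maximal torus in it. It preserves the Harder--Narasimhan filtration of $\cE$. Hence it preserves the ideals $(y)$ and $(y,z)$, and acts on the linear system $|V_2|$.

Suppose that the finite group $\Aut(P,B)$ is nontrivial. An element of finite order is conjugate into the torus. So some translate of $f$ lies in an eigenspace $V'\subset V_2$ of a torus element $\gamma\ne1$. Such eigenspaces are spanned by monomials, so there are finitely many of them. It suffices to show that each has codimension greater than $3n^2+3$.

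Let $\lambda$ run over the monomials of degree $d-5$ in $(w,z,y)$. If $\gamma$ rescales $t$ nontrivially, consider the pairs $\{y^5\lambda,\ ty^5\lambda\}$. Otherwise $\gamma$ rescales two fiber variables $\eta,\eta'$ by different factors, and we consider the pairs $\{y^4\lambda\eta,\ y^4\lambda\eta'\}$. All these monomials lie in $V_2$. Each pair has a member outside $V'$, and a monomial belongs to at most two pairs. Since $d-5\ge4$, we get
\[
\operatorname{codim}V'\ge\frac12\binom{n+3}4>3n^2+3.\qedhere
\]
\end{proof}

Since $X$ is Gorenstein, all its deformations are $\bQ$-Gorenstein. So $R_X$ is the hull of the K-moduli stack at $[X]$, and the completed local ring of the K-moduli space at $[X]$ is $R_X^{\Aut(X)}$, see \cite{KP21,Xu25}. By Lemmas~\ref{lem:inv} and~\ref{lem:aut}, this invariant ring is $R_X$ itself. It is nonreduced by Proposition~\ref{prop:nil}, which proves Theorem~\ref{thm:K}.

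\begin{thebibliography}{PCS05}

\bibitem[AZ22]{AZ22}
H.~Abban and Z.~Zhuang, \emph{K-stability of Fano varieties via admissible flags}, Forum Math. Pi \textbf{10} (2022).

\bibitem[BJ20]{BJ20}
H.~Blum and M.~Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. \textbf{365} (2020).

\bibitem[CLS11]{CLS11}
D.~Cox, J.~Little, and H.~Schenck, \emph{Toric varieties}, Grad. Stud. Math., vol.~124, Amer. Math. Soc., 2011.

\bibitem[FL24]{FL24}
R.~Friedman and R.~Laza, \emph{Higher Du Bois and higher rational singularities}, Duke Math. J. \textbf{173} (2024).

\bibitem[FL25]{FL25}
R.~Friedman and R.~Laza, \emph{Deformations of singular Fano and Calabi--Yau varieties}, J. Differential Geom. (2025).

\bibitem[FO18]{FO18}
K.~Fujita and Y.~Odaka, \emph{On the K-stability of Fano varieties and anticanonical divisors}, Tohoku Math. J. \textbf{70} (2018).

\bibitem[FP97]{FP97}
B.~Fantechi and R.~Pardini, \emph{Automorphisms and moduli spaces of varieties with ample canonical class via deformations of abelian covers}, Comm. Algebra \textbf{25} (1997).

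\bibitem[Gro97]{Gro97}
M.~Gross, \emph{The deformation space of Calabi--Yau $n$-folds with canonical singularities can be obstructed}, Mirror symmetry II, AMS/IP Stud. Adv. Math., vol.~1, 1997.

\bibitem[Kaw07]{Kaw07}
M.~Kawakita, \emph{Inversion of adjunction on log canonicity}, Invent. Math. \textbf{167} (2007).

\bibitem[KP21]{KP21}
A.-S.~Kaloghiros and A.~Petracci, \emph{On toric geometry and K-stability of Fano varieties}, Trans. Amer. Math. Soc. Ser. B \textbf{8} (2021).

\bibitem[Laz04]{Laz04}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[LZ22]{LZ22}
Y.~Liu and Z.~Zhu, \emph{Equivariant K-stability under finite group action}, Internat. J. Math. \textbf{33} (2022).

\bibitem[Nam97]{Nam97}
Y.~Namikawa, \emph{Smoothing Fano $3$-folds}, J. Algebraic Geom. \textbf{6} (1997).

\bibitem[PCS05]{PCS05}
V.~Przyjalkowski, I.~Cheltsov, and C.~Shramov, \emph{Hyperelliptic and trigonal Fano threefolds}, Izv. Math. \textbf{69} (2005).

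\bibitem[Pet20]{Pet20}
A.~Petracci, \emph{Some examples of non-smoothable Gorenstein Fano toric threefolds}, Math. Z. \textbf{295} (2020).

\bibitem[Pet22]{Pet22}
A.~Petracci, \emph{On deformation spaces of toric singularities and on singularities of K-moduli of Fano varieties}, Trans. Amer. Math. Soc. \textbf{375} (2022).

\bibitem[San16]{San16}
T.~Sano, \emph{On deformations of $\bQ$-Fano $3$-folds}, J. Algebraic Geom. \textbf{25} (2016).

\bibitem[Xu25]{Xu25}
C.~Xu, \emph{K-stability of Fano varieties}, Cambridge University Press, 2025.

\end{thebibliography}

\end{document}
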